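\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title[Preservation and loss of MA-positivity]{Preservation and loss of positivity for the vector bundle Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballal and Pingali conjectured that every MA-semi-positive solution of the vector bundle Monge--Amp\`ere equation is MA-positive. We disprove this in every dimension $n\geq2$ and every rank $r\geq3$, using stable ample bundles on projective manifolds. In rank two we prove, in every dimension, that Griffiths positivity and MA-positivity persist along any continuity path with a Griffiths positive starting point. The pointwise form of the conjecture in rank two is shown to be true for $n\leq3$ and false for $n\geq5$.
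\end{abstract}
\maketitle

\section{\textbf{Introduction}}\label{sec:intro}

Let $V$ be a holomorphic vector bundle of rank $r$ on a compact connected complex manifold $M$ of dimension $n$, and let $\eta$ be a volume form. The vector bundle Monge--Amp\`ere (vbMA) equation of Pingali \cite{Pin20} asks for a Hermitian metric $h$ whose Chern curvature satisfies
\begin{equation}\label{vbMA}
(i\Theta_h)^n=\eta\otimes\Id .
\end{equation}
It contains both the Calabi--Yau equation ($r=1$) and the Hermitian--Einstein equation on curves ($n=1$). The role of the K\"ahler condition is played by MA-positivity, recalled in Section \ref{sec:MA}. It makes the linearised operator elliptic and controls its kernel.

Suppose that $V$ is Mumford-stable with respect to an ample line bundle $L$, and let $\Omega$ be a positive curvature form of $L$ with $\Omega^n$ a constant multiple of $\eta$. A natural continuity path for \eqref{vbMA} is
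\begin{equation}\label{path}
(i\Theta_{h_t}+t\Omega\otimes\Id)^n=c_t\,\Omega^n\otimes\Id,\qquad t\geq0,
\end{equation}
where the constant $c_t$ is determined by integration. For large $t$ there are MA-positive solutions close to the Hermitian--Einstein metric \cite{Pin20}. To decrease $t$, one must know that a limit of MA-positive solutions is again MA-positive. This led Ballal and Pingali \cite{BP24} to the following statement.

\medskip
\textbf{Conjecture} (Ballal--Pingali): \emph{If a solution of \eqref{vbMA} has MA-semi-positive curvature, then its curvature is MA-positive.}
\medskip

They proved it for $n=r=2$, and they proved a version with a restricted class of test forms for certain rank-two vortex bundles on three-folds. For $n\geq2$ and $r\geq3$ they found counterexamples to the corresponding statement about tensors at one point. They left open whether such tensors occur in actual semi-positive solutions. Pingali had shown earlier that Griffiths positivity is preserved on surfaces \cite[Lemma 2.5]{Pin20}. More recently, Chen and Ghosh \cite{CG26} showed, again at one point, that for $n,r\geq3$ even ellipticity can be lost along a path of solutions starting at the trivial one.

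In this paper (Theorem \ref{main}) we first prove that in rank two, in every dimension and with no symmetry assumption, MA-positivity cannot be lost along \eqref{path} while $c_t>0$. The same holds for any path of solutions that starts at a Griffiths positive one. The proof expresses $(i\Theta_h)^n$ as an integral over the two-sphere and applies Pr\'ekopa's theorem on log-concave functions. We then show that the conjecture itself is false for all $n\geq2$ and $r\geq3$, even for stable ample bundles. The examples come from twisted cotangent bundles of ball quotients. For $r=3$ and $n\geq3$ they occur at the end of the path \eqref{path}, along which the metric is constant. Thus no a priori estimate on $h_t$ can prevent the loss of positivity.

We also treat rank-two solutions that are not assumed to lie on such a path. The pointwise conjecture holds for $n\leq3$ and fails for $n\geq5$. We do not decide it for $n=4$, and we do not know whether there is a rank-two counterexample on a compact manifold of dimension $n\geq4$. By Theorem \ref{main}, such a counterexample would be nowhere Griffiths semi-positive, so the path \eqref{path} could not reach it.

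\section{\textbf{The vbMA equation and MA-positivity}}\label{sec:MA}

At a point, and in a unitary frame, $F=i\Theta_h$ has the form
\[
F=\sum_{j,k}F_{j\bar k}\,i\,dz^j\wedge d\bar z^k,\qquad F_{j\bar k}\in\mathrm{End}(\C^r),\quad F_{j\bar k}^*=F_{k\bar j}.
\]
We call any such $F$ a \emph{curvature tensor} of rank $r$ on $\C^n$. We usually omit wedge signs and write $e_j=i\,dz^j\wedge d\bar z^j$. A form of top degree is identified with its coefficient with respect to $e_1\cdots e_n$. In particular $F^n$ is a Hermitian matrix. Matrices and tensors carry the Euclidean norm of their entries.

\begin{defn*}
A curvature tensor $F$ is an \emph{algebraic solution} if $F^n=\eta\,\Id$ with $\eta>0$. It is \emph{Griffiths (semi-)positive} if $F(v)=\sum F_{j\bar k}v^j\bar v^k$ is positive (semi-)definite for all $v\neq0$. It is \emph{MA-(semi-)positive} if the Hermitian form
\[
Q_F(a,b)=\sum_{k=0}^{n-1}\Tr\big(i\,a\,F^k\,b^*\,F^{n-1-k}\big)
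\]
on $\mathrm{End}(\C^r)$-valued $(1,0)$-forms is positive (semi-)definite. We write $Q_F(a)=Q_F(a,a)$.
\end{defn*}

We shall need one consequence of MA-semi-positivity that is valid in every rank.

\begin{lem}\label{lem:trace}
Let $F$ be an MA-semi-positive algebraic solution and put $\omega=\frac1r\Tr F$. Then $\omega$ is positive definite, and
\begin{equation}\label{chern}
\Tr F\wedge\Tr (F^{n-1})\geq r\Tr (F^n).
\end{equation}
If $F$ is MA-positive and equality holds, then $F=\omega\,\Id$.
\end{lem}

\begin{proof}
For $v\neq0$ let $a_v=\sum F_{j\bar k}\bar v^k dz^j$, so that $\iota_{\bar v}F=-ia_v$. For any matrix $b$ of $(1,0)$-forms, $F^nb^*=0$ for degree reasons. Contracting this identity with $\bar v$ and taking the trace gives
\[
Q_F(a_v,b)=\eta\,\overline{\Tr b(v)}.
\]
So $a_v$ is not in the kernel of the semi-positive form $Q_F$, and therefore $\eta\Tr F(v)=Q_F(a_v)>0$. Now choose coordinates with $\omega=\sum e_j$, and put $a_j=a_{\partial/\partial z^j}$ and $b_j=dz^j\,\Id$. Then $Q_F(a_j)=Q_F(a_j,b_j)=r\eta$ and $Q_F(b_j)=n\,e_j\Tr (F^{n-1})$. Hence
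\[
\sum_jQ_F(a_j-b_j)=n\big(\omega\Tr (F^{n-1})-\Tr (F^n)\big).
\]
This proves \eqref{chern}. Finally, $a_j=b_j$ for all $j$ means that $F=\omega\,\Id$.
\end{proof}

\begin{rem*}
On a compact manifold, \eqref{chern} integrates to $c_1\cdot\mathrm{ch}_{n-1}\geq nr\,\mathrm{ch}_n$. For $n=r=2$ this is the inequality $c_1^2\leq4c_2$ of \cite[Theorem 1.2]{Pin20}.
\end{rem*}

Our results are the following.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item Let $r=2$ and let $n$ be arbitrary. If $F$ is Griffiths semi-positive and $F^n$ is positive definite, then $F$ is Griffiths positive and MA-positive. Consequently, in a connected continuous family of rank-two curvature tensors with $F^n$ positive definite, all members are Griffiths positive and MA-positive as soon as one member is Griffiths semi-positive.
\item Let $r=2$. For $n\leq3$, every MA-semi-positive algebraic solution is Griffiths positive and MA-positive, so the conjecture holds. For every $n\geq5$ there is an MA-semi-positive algebraic solution that is not MA-positive.
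\item For all $n\geq2$ and $r\geq3$ there are a projective manifold $M$ of dimension $n$, a Mumford-stable ample bundle $V$ of rank $r$ on $M$, a volume form $\eta$, and a Griffiths positive solution $h$ of \eqref{vbMA} that is MA-semi-positive everywhere and MA-positive nowhere.
\item For $r=3$ and $n\geq3$, the example in (3) can be chosen so that $h$ is Hermitian--Einstein with respect to $\Omega$, the metric $h_t=h$ solves \eqref{path} with $c_t>0$ for all $t\geq0$, and $i\Theta_h+t\Omega\otimes\Id$ is MA-positive for all $t>0$. When $n=3$, this bundle has no MA-positive solution of \eqref{vbMA} for any volume form.
\end{enumerate}
\end{thm}

Part (1) applies to the tensors $i\Theta_{h_t}+t\Omega\otimes\Id$, indexed by $t$ and the point of $M$, for a $C^2$-continuous family of solutions of \eqref{path} with $c_t>0$ that issues from the Hermitian--Einstein metric. Indeed, these tensors are Griffiths positive for large $t$. Part (1) is proved in Section \ref{sec:ranktwo}, part (2) in Section \ref{sec:pointwise}, and parts (3) and (4) in Section \ref{sec:ball}.

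\section{\textbf{Preservation of positivity for rank-2 bundles}}\label{sec:ranktwo}

We first show that Griffiths positivity is preserved. We then deduce MA-positivity in dimension $n$ from this fact in dimension $n+1$.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. To a real affine function $f(\xi)=x_0+x\cdot\xi$ on $\mathbb R^3$ we attach the Hermitian matrix $\hat f=x_0\Id+\sum x_\mu\sigma_\mu$. Its eigenvalues are $x_0\pm|x|$, so $\hat f\geq0$ exactly when $f\geq0$ on the unit sphere. Write a rank-two curvature tensor as
\begin{equation}\label{pauli}
F=\omega\,\Id+\sum_{\mu=1}^3\phi_\mu\sigma_\mu
\end{equation}
with real $(1,1)$-forms $\omega,\phi_\mu$, which we also regard as Hermitian $n\times n$ matrices. Put
\[
F_\xi=\omega+\sum_\mu\xi_\mu\phi_\mu,\qquad D(\xi)=F_\xi^n=n!\det F_\xi .
\]
Then $F$ is Griffiths (semi-)positive if and only if $F_\xi$ is positive (semi-)definite for all $|\xi|\leq1$. Let $\langle u\rangle$ be the mean of a function $u$ over the unit sphere, and set
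\[
\cK(u)=\langle u+\xi\cdot\nabla u\rangle .
\]
The next lemma is a form of Kirchhoff's formula, familiar from the Weyl calculus of the Pauli matrices \cite{And69}.

\begin{lem}\label{lem:K}
For every affine function $f$ we have $\frac12\Tr(\hat fF^n)=\cK(fD)$.
\end{lem}

\begin{proof}
Let $g=y_0+y\cdot\xi$. The component of $\xi$ in a fixed direction is uniformly distributed on $[-1,1]$, so
\[
\cK(g^{n+1})=\frac12\int_{-1}^1\frac{d}{dz}\Big(z(y_0+|y|z)^{n+1}\Big)dz=\frac12\Tr(\hat g^{n+1}).
\]
Both ends are polynomials in $(y_0,y)$. Differentiating in the direction $f$ gives $\cK(fg^n)=\frac12\Tr(\hat f\hat g^n)$. We may substitute the commuting forms $(\omega,\phi)$ for $(y_0,y)$ in this polynomial identity.
\end{proof}

For affine functions $f=x_0+x\cdot\xi$ and $g=y_0+y\cdot\xi$, let $J(f,g)=x_0y_0-x\cdot y$. We need an infinitesimal Brunn--Minkowski inequality, of the kind studied in \cite{Col08,KM18}.

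\begin{lem}\label{lem:BM}
Let $E$ be smooth, positive and log-concave near the closed unit ball of $\mathbb R^3$. Then the symmetric bilinear form
\[
\cB_E(f,g)=\cK(Efg)+\langle E\rangle J(f,g)
\]
on affine functions has at most one positive eigenvalue.
\end{lem}

\begin{proof}
Let $f=x_0+x\cdot\xi$. For small $s$, let $4\pi m(s)$ be the integral of $E$ over the ball with centre $sx$ and radius $1+sx_0$. The set $\{(s,y):|y-sx|\leq1+sx_0\}$ is convex, and marginals of log-concave functions are log-concave \cite{Pre73}. Hence $m$ is log-concave. The boundary of the ball moves with normal velocity $f$, so
\[
m'(s)=(1+sx_0)^2\big\langle f(\xi)\,E(sx+(1+sx_0)\xi)\big\rangle .
\]
It follows that
\[
m''(0)=x_0\langle2fE+f\,\xi\cdot\nabla E\rangle+\langle f\,x\cdot\nabla E\rangle .
\]
The first term equals $x_0\cK(fE)+x_0^2\langle E\rangle$. The divergence theorem on the sphere gives $\langle x\cdot\nabla u\rangle=\cK((x\cdot\xi)u)$ for every smooth $u$. Taking $u=fE$, we find that the second term equals $\cK((x\cdot\xi)fE)-|x|^2\langle E\rangle$. Therefore
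\[
\cB_E(f,f)=m''(0)\leq \frac{m'(0)^2}{m(0)}=\frac{\langle fE\rangle^2}{m(0)} .
\]
So $\cB_E$ is negative semi-definite on the hyperplane $\langle fE\rangle=0$.
\end{proof}

\begin{prop}\label{prop:Griffiths}
If $F$ has rank two, is Griffiths semi-positive, and $F^n$ is positive definite, then $F$ is Griffiths positive.
\end{prop}

\begin{proof}
Put $\psi(f)=\cK(fD)=\frac12\Tr(\hat fF^n)$. By hypothesis,
\begin{equation}\label{psipos}
\psi(f)>0\quad\text{if $f\neq0$ is affine and $f\geq0$ on the unit sphere.}
\end{equation}
Suppose that $F(v)$ is singular for some $v\neq0$, and write $F(v)=\hat\lambda$. If $\lambda=0$, then $v$ is a null vector of the semi-positive form $F_\xi$ for all $|\xi|\leq1$. This gives $D=0$, contrary to \eqref{psipos}. So after scaling $v$ and changing the unitary frame we have $\lambda=1-\xi_3$. Let $p=(0,0,1)$, and choose coordinates with $v=\partial/\partial z^n$. Then $\lambda(\xi)$ is the last diagonal entry of $F_\xi$.

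We wish to apply Lemma \ref{lem:BM} to $E=D/\lambda$. Since this function may be singular at $p$, consider for $0<\epsilon<1$
\[
E_\epsilon=\frac{n!\det(F_\xi+\epsilon I)}{\lambda+\epsilon}=n!\det S(F_\xi+\epsilon I).
\]
Here $S(A)$ is the Schur complement of the last diagonal entry of a positive definite matrix $A$. The quadratic form of $S(A)$ is obtained from that of $A$ by minimising over the last coordinate, so $S$ is a concave matrix-valued function. Since $\log\det$ is concave and increasing, $E_\epsilon$ satisfies the hypotheses of Lemma \ref{lem:BM}.

The matrix $S(A)$ is bounded above by the upper left block of $A$. Hence on the unit sphere $E_\epsilon\leq C$, and the quotient rule then gives $|\nabla E_\epsilon|\leq C'/\lambda$, with constants independent of $\epsilon$. Let $\mathcal A$ be the space of affine functions vanishing at $p$. For $f,g\in\mathcal A$ we have $|fg|\leq C''|\xi-p|^2=2C''\lambda$ on the sphere. So the integrands defining $\cB_{E_\epsilon}(f,g)$ are uniformly bounded, and they converge away from $p$ as $\epsilon\to0$. By dominated convergence, $\cB_E$ is defined on $\mathcal A$ by the same formula and has at most one positive eigenvalue there.

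For $f\in\mathcal A$ we have $J(\lambda,f)=f(p)=0$, so $\cB_E(\lambda,f)=\psi(f)$. In particular $\cB_E(\lambda,\lambda)>0$. For $j=1,2$, choose $c_j\in\mathbb R$ so that $f_j=\xi_j-c_j\lambda\in\mathcal A$ satisfies $\psi(f_j)=0$. Then $f_j$ is $\cB_E$-orthogonal to $\lambda$, and hence
\begin{equation}\label{neg}
\cB_E(f_1,f_1)+\cB_E(f_2,f_2)\leq0 .
\end{equation}
On the other hand, $J(f_j,f_j)=-1$ and
\[
f_1^2+f_2^2=\lambda\rho+|\xi|^2-1,\qquad \rho=1+\xi_3-2c_1\xi_1-2c_2\xi_2+(c_1^2+c_2^2)\lambda .
\]
This identity shows that the affine function $\rho$ is non-negative on the sphere, and $\rho(p)=2$. Since $\cK(E(|\xi|^2-1))=2\langle E\rangle$, the left-hand side of \eqref{neg} equals
\[
\cK(D\rho)+2\langle E\rangle-2\langle E\rangle=\psi(\rho).
\]
This is positive by \eqref{psipos}, a contradiction.
\end{proof}

\begin{prop}\label{prop:MA}
If $F$ has rank two, is Griffiths positive, and $F^n$ is positive definite, then $F$ is MA-positive.
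\end{prop}

\begin{proof}
Add a coordinate $w$ and put $e=i\,dw\wedge d\bar w$. For $a=\sum a_jdz^j$ and a Hermitian $2\times2$ matrix $X$, consider the curvature tensor
\[
G(a,X)=F+i\,a\wedge d\bar w+i\,dw\wedge a^*+Xe
\]
on $\C^{n+1}$. Expanding the power gives
\[
G(a,X)^{n+1}=\big(T(X)-Y(a)\big)e,\qquad T(X)=\sum_{k=0}^nF^kXF^{n-k},
\]
where $-Y(a)e$ collects the words containing one factor $i\,a\wedge d\bar w$ and one factor $i\,dw\wedge a^*$. The matrices $T(X)$ and $Y(a)$ are Hermitian, and cyclicity of the trace gives
\begin{equation}\label{traces}
\Tr T(X)=(n+1)\Tr(XF^n),\qquad \Tr Y(a)=(n+1)Q_F(a).
\end{equation}

We claim that $G(a,X)$ is Griffiths semi-positive whenever $T(X)=Y(a)$. Indeed, in that case $G(a,X+c\,\Id)^{n+1}=(n+1)cF^ne$ is positive definite for all $c>0$. The set of $c>0$ for which $G(a,X+c\,\Id)$ is Griffiths positive is open. It contains all large $c$, because $F$ is Griffiths positive. It is closed in $(0,\infty)$ by Proposition \ref{prop:Griffiths} in dimension $n+1$. So it is all of $(0,\infty)$, and the claim follows on letting $c\to0$.

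Taking $a=0$, we see that $T(X)=0$ implies both $X\geq0$ and $-X\geq0$. Hence $T$ is a bijection of the space of Hermitian matrices. Now let $a\neq0$ and solve $T(X)=Y(a)$. By the claim, $X\geq0$. If $X$ were zero, then for each $u\in\C^2$ the semi-positive $(1,1)$-form $u^*G(a,X)u$ would have last diagonal entry zero. This would force $u^*a_ju=0$ for all $u$ and $j$, that is, $a=0$. Thus $X\neq0$, and \eqref{traces} gives $Q_F(a)=\Tr(XF^n)>0$.
\end{proof}

The two propositions prove the first assertion of Theorem \ref{main}(1). The second follows because, by Proposition \ref{prop:Griffiths}, Griffiths positivity is both open and closed in the family.

\section{\textbf{MA-semi-positive algebraic solutions of rank 2}}\label{sec:pointwise}

We now drop the assumption of Griffiths semi-positivity. In low dimensions it can be recovered by joining $F$ to a scalar tensor.

\begin{prop}\label{prop:three}
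For $n\leq3$, an MA-semi-positive algebraic solution of rank two is Griffiths positive and MA-positive.
\end{prop}

\begin{proof}
The case $n=1$ is trivial. Write $F$ as in \eqref{pauli}. By Lemma \ref{lem:trace} we may assume that $\omega=\sum e_j$. Put $F_t=\omega\,\Id+t\sum\phi_\mu\sigma_\mu$. By Theorem \ref{main}(1), it suffices to show that $F_t^n$ is positive definite for $0\leq t\leq1$. We have $(\sum\phi_\mu\sigma_\mu)^2=q\,\Id$, where $q=\sum\phi_\mu\wedge\phi_\mu$.

For $n=2$ the equation says that $\omega^2+q=\eta$ and $\omega\phi_\mu=0$. So $F_t^2=(t^2\eta+(1-t^2)\omega^2)\Id$, which is positive definite.

For $n=3$ it says that $\omega^3+3\omega q=\eta$ and $(3\omega^2+q)\phi_\mu=0$. Let $g_\mu=\tr\phi_\mu$ be the trace of the $3\times3$ matrix $\phi_\mu$. Then
\[
F_t^3=t^2\eta\,\Id+6(1-t^2)\Big(\Id+t\sum_\mu g_\mu\sigma_\mu\Big),
\]
and it is enough to prove that $|g|\leq1$.

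For $3\times3$ Hermitian matrices, $\phi\wedge\phi\wedge\chi=2\tr(\adj(\phi)\chi)$, where $\adj$ is the adjugate. After a unitary change of coordinates, $\sum_\mu\adj(\phi_\mu)$ is diagonal, with entries $\nu_1,\nu_2,\nu_3$. Since $Q_F(dz^j\,\Id)=6e_j(\omega^2+q)=12(1+\nu_j)$, we have $\nu_j\geq-1$. Put $p_j=3+\nu_j\geq2$, and let $x_{jk}\in\C^3$ be the vector of $(j,k)$ entries of $\phi_1,\phi_2,\phi_3$. The equation and the definition of $\nu_l$ give
\[
\sum_jp_jx_{jj}=0,\qquad \nu_l=x_{jj}\cdot x_{kk}-|x_{jk}|^2\quad\text{for }\{j,k,l\}=\{1,2,3\}.
\]
Taking the inner product of the first relation with $x_{jj}$, we obtain
\begin{equation}\label{row}
\sum_{m=1}^3p_m|x_{jm}|^2=-p_k\nu_l-p_l\nu_k .
\end{equation}
Consequently
\[
4p_kp_l\nu_j\leq|p_kx_{kk}+p_lx_{ll}|^2=p_j^2|x_{jj}|^2\leq-p_j(p_k\nu_l+p_l\nu_k).
\]
Thus $4\nu_j/p_j\leq-\nu_k/p_k-\nu_l/p_l\leq1$, which gives $\nu_j\leq1$. So every $p_j$ lies in $[2,4]$. Since $g=\sum x_{jj}$, another use of \eqref{row} yields
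\begin{align*}
|g|^2=2\sum_l\nu_l+\sum_{j,m}|x_{jm}|^2
&\leq2\sum_l\nu_l+\sum_{j,m}\frac{p_m}{p_j}|x_{jm}|^2\\
&=\sum_l(-\nu_l)\frac{(p_j-p_k)^2}{p_jp_k},
\end{align*}
where in the last sum $j,k$ are the indices other than $l$. Each term of that sum is at most $\frac12$. If some $\nu_l\geq0$, the corresponding term is non-positive, so $|g|\leq1$. Otherwise every $p_j$ lies in $[2,3]$ and each term is at most $\frac16$.
\end{proof}

In high dimensions there are semi-positive solutions far from the Griffiths cone. Ours have the same algebraic shape as the curvature of the vortex bundles considered in \cite{BP24}.

\begin{prop}\label{prop:five}
For every $n\geq5$ there is an algebraic solution of rank two that is MA-semi-positive but not MA-positive.
\end{prop}

\begin{proof}
We look for $F$ of the form
\[
F=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\gamma\end{pmatrix},\qquad
\alpha=\sum\alpha_je_j,\quad\gamma=\sum\gamma_je_j,\quad\beta=i\,dz^1\wedge d\bar z^2 .
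\]
Write $\lambda_j(t)=t\alpha_j+(1-t)\gamma_j$ and $\omega_t=\sum\lambda_j(t)e_j$. All integrals below are over $0\leq t\leq1$. For small $\epsilon>0$, prescribe
\[
\lambda_2=1,\qquad\lambda_3=1-t+\epsilon t,\qquad\lambda_4=\lambda_5=7t-3,\qquad\lambda_j=1\quad(j\geq6).
\]
Put $P=\prod_{j\geq3}\lambda_j$, and for $j\geq3$ put $P_j=P/\lambda_j$. Set
\[
m_1=\int tP>0,\qquad m_0=\int(1-t)P>0,\qquad Z_j=\int t(1-t)P_j .
\]
Then $Z_j>0$ for $j\neq4,5$, whereas $Z_4=Z_5=-\kappa$ with $\kappa=\frac1{60}-\frac\epsilon{10}>0$. Since $P(1)=16\epsilon$ and $P(0)=9$, we can define $\alpha_1,\gamma_1>0$ by
\begin{equation}\label{exeq}
\alpha_1P(1)=\kappa+m_1,\qquad\gamma_1P(0)=\kappa+m_0 .
\end{equation}

Regard the four entries of $F$ as independent commuting variables. The Duhamel expansion of $\Tr e^F$ gives
\begin{multline*}
\frac{\Tr F^{n+1}}{(n+1)!}=\frac{\alpha^{n+1}+\gamma^{n+1}}{(n+1)!}+\beta\bar\beta\int\frac{\omega_t^{n-1}}{(n-1)!}\\
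+\frac{(\beta\bar\beta)^2}2\int t(1-t)\frac{\omega_t^{n-3}}{(n-3)!}+O\big((\beta\bar\beta)^3\big).
\end{multline*}
The first derivatives of this polynomial are the entries of $F^n/n!$, and its second derivatives are the coefficients of $Q_F/n!$. For our forms, $\beta^2=\bar\beta^2=\beta\omega_t^{n-1}=0$ and $\beta\bar\beta=-e_1e_2$. Hence $F^n/n!$ is diagonal, with entries $\alpha_1P(1)-m_1$ and $\gamma_1P(0)-m_0$. By \eqref{exeq}, $F^n=n!\,\kappa\,\Id$.

Now let $a=\sum_j\left(\begin{smallmatrix}x_j&u_j\\ v_j&y_j\end{smallmatrix}\right)dz^j$. Taking second derivatives and using \eqref{exeq}, we get $Q_F(a)/n!=Q'+\sum_{j\geq3}Q_j$, where
\begin{align*}
Q'={}&\kappa\Big(\frac{|x_1|^2}{\alpha_1}+\frac{|y_1|^2}{\gamma_1}\Big)+\frac{m_1}{\alpha_1}|x_1-\alpha_1v_2|^2+\frac{m_0}{\gamma_1}|y_1-\gamma_1v_2|^2\\
&+\kappa\big(|x_2|^2+|y_2|^2\big)+m_1|x_2-u_1|^2+m_0|y_2-u_1|^2\\
&+(\alpha_1m_1+\gamma_1m_0)|u_2|^2+(m_1+m_0)|v_1|^2,\\
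Q_j={}&\kappa\Big(\frac{|x_j|^2}{\alpha_j}+\frac{|y_j|^2}{\gamma_j}\Big)+\frac{Z_j}{\alpha_j\gamma_j}|\gamma_jx_j-\alpha_jy_j|^2+H_j\big(|u_j|^2+|v_j|^2\big),
\end{align*}
and $H_j=\alpha_1\int tP_j+\gamma_1\int(1-t)P_j-2Z_j$. For example, the coefficient of $|x_j|^2$ for $j\geq3$ is $\alpha_1P_j(1)-\int t^2P_j=(\kappa+\gamma_jZ_j)/\alpha_j$.

As $\epsilon\to0$ we have $\alpha_1\to\infty$, while $\gamma_1$ and all the integrals stay bounded. Moreover $\int tP_j$ has a positive limit: the limit is $\frac1{12}$ for $j=4,5$, and for the other $j$ the limiting integrand is non-negative and not identically zero. So all $H_j$ are positive for small $\epsilon$. Then $Q'$ is positive definite, and so is $Q_j$ for $j\neq4,5$. For $j=4,5$ we have $\alpha_j=4$, $\gamma_j=-3$ and $Z_j=-\kappa$, whence
\[
Q_j=\kappa|x_j+y_j|^2+H_j\big(|u_j|^2+|v_j|^2\big).
\]
Thus $Q_F$ is semi-positive and has a non-trivial kernel.
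\end{proof}

This completes the proof of Theorem \ref{main}(2).

\section{\textbf{Stable bundles from ball quotients}}\label{sec:ball}

The tangent bundle of projective space is known to carry a solution of \eqref{vbMA} \cite[Section 4.1]{Pin20}. We use a half-integral twist of its curvature tensor. This twist does not exist on projective space, but its counterpart exists on suitable compact quotients of the ball.

Fix $r\geq3$ and give the unit ball $\mathbb B^r\subset\C^r$ the K\"ahler form $\omega=-i\partial\bar\partial\log(1-|z|^2)$.

\begin{lem}\label{lem:root}
There is a smooth compact quotient $X$ of $\mathbb B^r$ carrying a Hermitian holomorphic line bundle $N$ with $i\Theta_N=\frac12\omega$.
\end{lem}

\begin{proof}
The trivial line bundle on $\mathbb B^r$ with squared norm $|w|^2(1-|z|^2)^{1/2}$ has this curvature. An element $g\in SU(r,1)$ acts by $gz=(Az+b)/(c\cdot z+d)$. The pairs consisting of $g$ and a holomorphic square root of $c\cdot z+d$ form a connected finite cover $\widehat G$ of $PU(r,1)$. It acts isometrically on the line bundle by $(z,w)\mapsto(gz,(c\cdot z+d)^{1/2}w)$.

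Let $\Gamma\subset PU(r,1)$ be a torsion-free cocompact arithmetic lattice of simple type, that is, one defined by a Hermitian form over a CM field. Such lattices exist for every $r$. By a theorem of Stover and Toledo \cite[Theorem 1.1]{ST21}, obtained independently by Hill, the preimage of $\Gamma$ in any connected cover of $PU(r,1)$ is residually finite. So its preimage in $\widehat G$ has a subgroup of finite index that meets the finite kernel of $\widehat G\to PU(r,1)$ trivially. We take the quotient by this subgroup.
\end{proof}

The line bundle $N$ is positive, so $X$ is projective. Let
\[
W=\Omega^1_X\otimes N^{-1},
\]
with the induced metric. At a given point choose coordinates with $\omega=\sum e_j$, and let $\Pi$ be the matrix of forms $\Pi_{jk}=i\,dz^j\wedge d\bar z^k$. The tangent bundle of the ball has curvature $-(\omega\,\Id+\Pi)$. Hence $i\Theta_W$ is the transpose of
\[
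F=\tfrac12\omega\,\Id+\Pi .
\]
Transposition preserves the equation and all our positivity conditions, because $(F^{\mathsf T})^k=(F^k)^{\mathsf T}$ and $Q_{F^{\mathsf T}}(a^{\mathsf T})=Q_F(a)$. We therefore compute with $F$.

Since $\Pi(v)=vv^*$, the bundle $W$ is Griffiths positive. It is also Hermitian--Einstein. The coefficients of $\Pi$ span all matrices, so $W$ has no non-trivial parallel splitting. By the Kobayashi--L\"ubke theorem, a Hermitian--Einstein bundle is a parallel direct sum of stable bundles \cite{Kob87}. Thus $W$ is stable with respect to $N$. Finally $\Pi^2=-\omega\Pi$, which gives the key identity
\begin{equation}\label{square}
F^2=\tfrac14\omega^2\,\Id .
\end{equation}
In particular, the restriction of $W$ to any smooth surface in $X$ solves the vbMA equation.

To raise the dimension we use the following computation, which for $d=2$ appears in \cite[Section 4]{BP24}.

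\begin{lem}\label{lem:product}
Let $G$ be an algebraic solution on $\C^d$ such that
\[
R_G(B)=\sum_{k=0}^d\Tr(BG^kB^*G^{d-k})>0
\]
for every non-zero matrix $B$. Let $\omega'$ be a positive $(1,1)$-form on $\C^m$. Then $G+\omega'\,\Id$ is an algebraic solution on $\C^{d+m}$. It is MA-semi-positive, respectively MA-positive, exactly when $G$ is.
\end{lem}

\begin{proof}
We may assume that $m\geq1$ and $\omega'=\sum i\,dw^l\wedge d\bar w^l$. Put $n=d+m$. Then $(G+\omega'\,\Id)^n=\binom ndG^d\omega'^m$. For commuting variables,
\[
\sum_{k=0}^{n-1}(x+z)^k(y+z)^{n-1-k}=\sum_{j+l\leq n-1}\binom n{j+l+1}x^jy^lz^{n-1-j-l}.
\]
Write $a=a'+\sum B_l\,dw^l$, with $a'$ a form on $\C^d$. Keeping the terms of the correct bidegree on each factor, we get
\[
Q_{G+\omega'\Id}(a)=\binom nd m!\,Q_G(a')+\binom n{d+1}(m-1)!\sum_lR_G(B_l).\qedhere
\]
\end{proof}

Below we write the entries of $a$ as $a_{jk}=\sum_la_{jkl}\,dz^l$, and $\omega'$ denotes the Fubini--Study curvature form of $\mathcal O(1)$ on a projective space.

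\begin{proof}[Proof of Theorem \ref{main}(3)]
By the Mehta--Ramanathan theorem \cite{MR84}, a stable bundle remains stable on a general hypersurface of suitable large degree. Applying this repeatedly, we find a smooth surface $S\subset X$ such that $W|_S$ is stable. By \eqref{square}, the restricted metric solves \eqref{vbMA} with $\eta=\frac14\omega^2|_S$.

At a point of $S$, choose the unitary coordinates so that $dz^3,\dots,dz^r$ vanish on $TS$. In the rest of this proof $F$ and $\Pi$ denote the restrictions to $S$. Then $\Pi_{jk}=0$ unless $j,k\leq2$, and for indices at most $2$,
\begin{equation}\label{PiPi}
\Pi_{jk}\Pi_{lm}=\delta_{jk}\delta_{lm}-\delta_{jm}\delta_{lk}.
\end{equation}
Therefore
\begin{align*}
Q_F(a)&=\omega\Tr(iaa^*)+\Tr(ia\Pi a^*)+\Tr(iaa^*\Pi)\\
&=|a|^2+\sum_{j=1}^r|a_{j12}-a_{j21}|^2+\sum_{k=1}^r\Big(\sum_{j,l\leq2}|a_{jkl}|^2-|a_{1k1}+a_{2k2}|^2\Big).
\end{align*}
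This is non-negative, because $|a_{1k1}+a_{2k2}|^2\leq2|a_{1k1}|^2+2|a_{2k2}|^2$. It vanishes when $a_{131}=a_{232}=1$ and all other components are zero. This settles the case $n=2$.

For $n>2$ take $M=S\times\mathbb{CP}^{n-2}$ and $V=W|_S\boxtimes\mathcal O(1)$, with the product metric. Let $P$ be the orthogonal projection of $\C^r$ onto the first two coordinates. By \eqref{square} and \eqref{PiPi},
\[
R_F(B)=\tfrac32|B|^2+\tfrac12\big(|PB|^2+|BP|^2\big)+|PBP|^2-|\Tr(PBP)|^2\geq\tfrac32|B|^2 .
\]
By Lemma \ref{lem:product}, the metric on $V$ is a solution that is MA-semi-positive everywhere and MA-positive nowhere. It is Griffiths positive, so $V$ is ample. The stable bundle $W|_S$ is simple and admits a Hermitian--Einstein metric \cite{UY86}. Hence $V$ is simple and admits a Hermitian--Einstein metric for the product polarisation, so $V$ is stable.
\end{proof}

For the last part of the theorem we take $r=3$ and work on the three-fold $X$ itself.

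\begin{prop}\label{prop:ball3}
On $\C^3$ let $F_s=s\omega\,\Id+\Pi$, with $s\geq\frac12$. Then $F_s$ is an algebraic solution and $R_{F_s}$ is positive definite. For $s>\frac12$ it is MA-positive. For $s=\frac12$ it is MA-semi-positive but not MA-positive.
\end{prop}

\begin{proof}
We have $F_s^2=s^2\omega^2\Id+(2s-1)\omega\Pi$. Since $\omega^3=6$ and $\omega^2\Pi=2\,\Id$,
\[
F_s^3=\eta_s\Id,\qquad\eta_s=6s^3+6s^2-6s+2>0 .
\]
Formula \eqref{PiPi} now holds for $\omega\Pi_{jk}\Pi_{lm}$. It gives
\[
R_{F_s}(B)=4\eta_s|B|^2+2(2s-1)\big(3|B|^2-|\Tr B|^2\big)\geq4\eta_s|B|^2 .
\]
Next,
\[
Q_{F_s}(a)=3s^2\omega^2\Tr(iaa^*)+(3s-1)\,\omega\Tr(ia\Pi a^*+iaa^*\Pi)+\Tr(ia\Pi a^*\Pi).
\]
Let $\varepsilon$ be the alternating symbol, so that $\Pi_{jj'}\Pi_{kk'}\Pi_{ll'}=\varepsilon_{jkl}\varepsilon_{j'k'l'}$. Put $\tilde a_{jm}=\sum_{k,l}\varepsilon_{lkm}a_{jkl}$. Then
\begin{multline*}
Q_{F_s}(a)=6s^2|a|^2+(3s-1)\Big(2|a|^2-\sum_{j,k,l}a_{jkl}\overline{a_{jlk}}-\sum_k\Big|\sum_ja_{jkj}\Big|^2\Big)\\
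+\sum_{j,m}\tilde a_{jm}\overline{\tilde a_{mj}} .
\end{multline*}
This form is $U(3)$-invariant, so it suffices to evaluate it on the three isotypic components of the space of tensors $a_{jkl}$.

Two of them consist of tensors with $\sum_ja_{jjk}=\sum_ja_{jkj}=0$. If such a tensor is symmetric in its last two indices, then $\tilde a=0$ and
\[
Q_{F_s}(a)=(6s^2+3s-1)|a|^2 .
\]
If it is skew in those indices, then $\tilde a$ is symmetric with $|\tilde a|^2=2|a|^2$, and
\[
Q_{F_s}(a)=(6s^2+9s-1)|a|^2 .
\]
Both coefficients are positive for $s\geq\frac12$. The third component consists of the tensors $a_{jkl}=\delta_{jk}x_l+\delta_{jl}y_k$ with $x,y\in\C^3$. On it,
\[
Q_{F_s}(a)=6(3s-1)(s+1)|x|^2+12(s-1)^2\,\mathrm{Re}(x\cdot\bar y)+2(3s-1)^2|y|^2 .
\]
The associated $2\times2$ matrix has positive diagonal entries, and its determinant is
\[
12(3s-1)^3(s+1)-36(s-1)^4=24\,\eta_s\,(2s-1).
\]
The assertions follow.
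\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Take
\[
M=X\times\mathbb{CP}^{n-3},\qquad V=W\boxtimes\mathcal O(1),\qquad L=N^2\boxtimes\mathcal O(1),\qquad\Omega=\omega+\omega',
\]
and let $h$ be the product metric on $V$. It is Griffiths positive and Hermitian--Einstein with respect to $\Omega$, and $V$ is stable as before. Up to transposition,
\[
i\Theta_h+t\Omega\otimes\Id=F_{\frac12+t}+(1+t)\omega'\,\Id .
\]
For $t\geq0$, the $n$-th power of this tensor is a positive constant times $\Omega^n\otimes\Id$. So $h_t=h$ solves \eqref{path}. By Proposition \ref{prop:ball3} and Lemma \ref{lem:product}, the tensor is MA-positive for $t>0$, while at $t=0$ it is MA-semi-positive everywhere and MA-positive nowhere.

Finally let $n=3$, and suppose that $W$ has an MA-positive solution for some volume form, with curvature $G$. By \eqref{square}, $\Tr F\wedge\Tr(F^2)=3\Tr(F^3)$. By Chern--Weil theory, the same identity holds for $G$ after integration over $X$. Lemma \ref{lem:trace} then shows that equality holds in \eqref{chern} at every point, and that $G$ is a scalar form times the identity. Hence $\int_X(\Tr G)^3=9\int_X\Tr(G^3)$, and the same must hold for $F$. But $(\Tr F)^3=\frac{125}8\omega^3$ and $9\Tr(F^3)=\frac{45}8\omega^3$, a contradiction.
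\end{proof}

\begin{thebibliography}{Kob87}

\bibitem[And69]{And69} R. F. V. Anderson, \emph{The Weyl functional calculus}, J. Funct. Anal. \textbf{4} (1969), 240--267.

\bibitem[BP24]{BP24} A. N. Ballal and V. P. Pingali, \emph{Positivity properties of the vector bundle Monge--Amp\`ere equation}, arXiv:2409.00321.

\bibitem[CG26]{CG26} G. Chen and K. Ghosh, \emph{On the ellipticity of generalised Monge--Amp\`ere equations on vector bundles}, arXiv:2604.21273.

\bibitem[Col08]{Col08} A. Colesanti, \emph{From the Brunn--Minkowski inequality to a class of Poincar\'e-type inequalities}, Commun. Contemp. Math. \textbf{10} (2008), 765--772.

\bibitem[Kob87]{Kob87} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[KM18]{KM18} A. V. Kolesnikov and E. Milman, \emph{Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds}, Amer. J. Math. \textbf{140} (2018), 1147--1185.

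\bibitem[MR84]{MR84} V. B. Mehta and A. Ramanathan, \emph{Restriction of stable sheaves and representations of the fundamental group}, Invent. Math. \textbf{77} (1984), 163--172.

\bibitem[Pin20]{Pin20} V. P. Pingali, \emph{A vector bundle version of the Monge--Amp\`ere equation}, Adv. Math. \textbf{360} (2020), 106921; arXiv:1804.03934.

\bibitem[Pr\'e73]{Pre73} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem[ST21]{ST21} M. Stover and D. Toledo, \emph{Residual finiteness for central extensions of lattices in $\mathrm{PU}(n,1)$ and negatively curved projective varieties}, arXiv:2108.12404.

\bibitem[UY86]{UY86} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

\end{thebibliography}
\end{document}
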